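# The Combinatorics of Associated Askey–Wilson Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the associated Askey–Wilson polynomials, with all parameters free, are shown to be generating functions for a family of staircase shaped tableaux. The weights are positive in the five rates of the asymmetric exclusion process and in one new parameter, which enters the Matrix Ansatz as a term of rank one. The denominators of the moments are found exactly. A positivity theorem for all mixed moments and a hook formula for the associated Jacobi moments are also given.

*Key words:* associated Askey–Wilson polynomial; moment; staircase tableau; asymmetric exclusion process

*Mathematics Subject Classification:* 33D45; 05A15; 82C22

## 1 Introduction

The combinatorics of the Askey–Wilson moments comes from the asymmetric simple exclusion process (ASEP). Derrida, Evans, Hakim, and Pasquier [7] obtained its stationary distribution from a Matrix Ansatz. Uchiyama, Sasamoto, and Wadati [15] solved the Ansatz using the Askey–Wilson recurrence. Corteel and Williams [5] then showed that the moments, written in the rates $\alpha,\beta,\gamma,\delta,q$ of the process, count staircase tableaux, see also [4].

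The associated Askey–Wilson polynomials of Ismail and Rahman [9] have one more parameter. Their weight function has a nonterminating ${}_8\phi_7$ in its denominator, and much less is known about their moments. Drake [8] found models in the Hermite case. Kim and Stanton [10] did so in the Laguerre case, and they report a $q$-analogue due to Corteel and Josuat-Vergès. Their paper closes with the problem of finding a parametrization of the associated Askey–Wilson polynomials that fits the ASEP. It also points to the associated Jacobi moments as a harder case.

We solve this problem here. Theorem 2.3 shows that association changes the bulk relation of the Matrix Ansatz to
$$DE-qED=D+E+\kappa\,|0\rangle\langle 0|,$$
and that the two boundary relations keep their form. In the resulting parameters $\alpha,\beta,\gamma,\delta,q,\kappa$ the moments are positive sums over *cut tableaux*, Theorem 3.4. The case $\kappa=0$ is the ASEP. The tableaux also give the exact denominators of the moments, Theorem 4.1, and a hook formula in the Jacobi case, Theorem 5.1.

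In Section 6 we extend positivity to all mixed moments. At $\kappa=0$ these are the partition functions of the two-species ASEP.

## 2 The associated Askey–Wilson polynomials

Suppose that monic polynomials $p_n(x)$ satisfy
$$p_{n+1}(x)=(x-b_n)p_n(x)-\lambda_np_{n-1}(x),\qquad p_0(x)=1,\quad p_{-1}(x)=0. \tag{2.1}$$
Their mixed moments are defined by $x^n=\sum_k\mu_{n,k}\,p_k(x)$, and their moments are $\mu_n=\mu_{n,0}=\mathcal L(x^n)$.

By Viennot's theory [16], $\mu_{n,k}$ is the generating function for Motzkin paths of length $n$ from height $0$ to height $k$. An up step has weight $1$, a level step at height $i$ has weight $b_i$, and a down step from height $i$ has weight $\lambda_i$. So if $M=(M_{i,j})_{i,j\ge0}$ is tridiagonal, with $M_{n,n}=b_n$ and $M_{n-1,n}M_{n,n-1}=\lambda_n$, then
$$\langle0|M^n|k\rangle=\mu_{n,k}\prod_{i<k}M_{i,i+1},\qquad \langle k|M^n|0\rangle=\mu_{n,k}\prod_{i<k}M_{i+1,i}. \tag{2.2}$$
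Here $\langle k|$ and $|k\rangle$ are the unit row and column vectors. All parameters are indeterminates unless values are given to them.

**Definition 2.1.** Let $s_j$ be the $j$th elementary symmetric function of $a,b,c,d$. The *associated Askey–Wilson polynomials* with parameters $(a,b,c,d;t)$ are the solution of (2.1) for
$$b_n=\frac{v\,\big[(qs_1+s_3)(1+qs_4v^2)-(1+q)(s_1s_4+qs_3)v\big]}{(1-s_4v^2)(1-q^2s_4v^2)}, \tag{2.3}$$
$$\lambda_n=\frac{(1-qv)(1-s_4v/q)(1-abv)(1-acv)(1-adv)(1-bcv)(1-bdv)(1-cdv)}{(1-s_4v^2/q)(1-s_4v^2)^2(1-qs_4v^2)}, \tag{2.4}$$
where $v=tq^{n-1}$.

For $t=1$ these are the monic Askey–Wilson polynomials [1] in $x=2\cos\vartheta$. The choice $t=q^\nu$ shifts $n$ to $n+\nu$.

**Definition 2.2.** The *ASEP parameters* of $(a,b,c,d;t)$ are defined as follows. Let
$$\frac{1-q}{\alpha}=1+act+\frac{t\,\big[(a+c)(q^2-s_4t)+q\,ac\,(b+d)(1-t)\big]}{q^2-s_4t^2},\qquad \gamma=-act\,\alpha. \tag{2.5}$$
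Define $\beta$ and $\delta$ by the same formulas with $(a,c)$ and $(b,d)$ interchanged. Finally let
$$\kappa=\frac{q(1-t)(1-s_4t/q^2)(1-abt/q)(1-adt/q)(1-bct/q)(1-cdt/q)}{(1-q)^2(1-s_4t^2/q)(1-s_4t^2/q^2)^2}. \tag{2.6}$$

At $t=1$ we get $\kappa=0$ and $\alpha=(1-q)/\big((1+a)(1+c)\big)$, which is the substitution of [15].

**Theorem 2.3.** *The parameters $\alpha,\beta,\gamma,\delta,\kappa,q$ are algebraically independent. There are tridiagonal matrices $D$ and $E$, whose entries are rational functions of these parameters, such that*
$$DE-qED=D+E+\kappa\,|0\rangle\langle0|, \tag{2.7}$$
$$\langle0|(\alpha E-\gamma D)=\langle0|,\qquad(\beta D-\delta E)|0\rangle=|0\rangle. \tag{2.8}$$
*Let $\xi=\zeta^2$, and let $\mathcal L_\zeta$ be the moment functional of the associated Askey–Wilson polynomials with parameters $(a/\zeta,\,b\zeta,\,c/\zeta,\,d\zeta;\,t)$. Then*
$$Z_N:=\langle0|(\xi D+E)^N|0\rangle=\mathcal L_\zeta\left(\Big(\frac{1+\xi+\zeta x}{1-q}\Big)^{N}\right). \tag{2.9}$$

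Taking $\xi=1$ gives the moments in the variable $(2+x)/(1-q)$. Taking $\xi=-1$ gives a multiple of the moments in $x$ itself, as in [4].

To prove Theorem 2.3 we use coordinates in which association is a scaling. Given $\theta=(\ell,r,\sigma,\tau,\omega)$, put
$$\phi(v)=\frac{v(\tau-r\sigma v)}{1-\ell rv^2},\qquad \psi(v)=\frac{v(\sigma-\ell\tau v)}{1-\ell rv^2},\qquad H(v)=\frac1v+\ell rv-\omega+\frac{\phi(v)\psi(v)}{qv}.$$
The first two functions satisfy
$$\phi(v)+rv\,\psi(v)=\tau v,\qquad \psi(v)+\ell v\,\phi(v)=\sigma v. \tag{2.10}$$
For $n\ge0$ let
$$d_n=\frac{\phi(q^{n-1})-\phi(q^n)}{1-q},\qquad e_n=\frac{\psi(q^{n-1})-\psi(q^n)}{1-q},\qquad g_n=\frac{q^{n-1}H(q^{n-1})}{(1-\ell rq^{2n-3})(1-\ell rq^{2n-1})}.$$
We also set
$$\theta(a,b,c,d)=\Big(ac,\;\; bd,\;\; q(a+c)+ac(b+d),\;\; q(b+d)+bd(a+c),\;\; q+\frac{s_4}{q}+(a+c)(b+d)\Big).$$

**Lemma 2.4.** *If $\theta=t\cdot\theta(a,b,c,d)$, then the coefficients (2.3) and (2.4) are*
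$$b_n=d_n+e_n,\qquad \lambda_n=(1-\ell q^{n-1})(1-rq^{n-1})\,g_n.$$
*Every generic $\theta$ has this form.*

*Proof.* Replacing $\theta$ by $t\theta$ changes $\phi(v),\psi(v),H(v)$ to $\phi(tv),\psi(tv),tH(tv)$. In the claimed formulas this replaces $q^n$ by $tq^n$. So we may take $t=1$ and verify them as identities in $v=q^{n-1}$.

We have $\sigma+\tau=qs_1+s_3$ and $r\sigma+\ell\tau=s_1s_4+qs_3$. Hence
$$\phi(v)+\psi(v)=\frac{(qs_1+s_3)v-(s_1s_4+qs_3)v^2}{1-s_4v^2}.$$
Subtracting the value at $qv$ and dividing by $1-q$ gives (2.3).

For (2.4), put $w=1/v+s_4v$, so that
$$\frac{\phi(v)\psi(v)}{v}=\frac{\sigma\tau w-r\sigma^2-\ell\tau^2}{w^2-4s_4}.$$
Let $w_1=q+s_4/q$, $w_2=ab+cd$, and $w_3=ad+bc$. Using
$$w_2+w_3=(a+c)(b+d),\qquad w_2w_3=bd(a+c)^2+ac(b+d)^2-4s_4,$$
we find that $\omega=w_1+w_2+w_3$ and
$$\sigma\tau=q(w_1w_2+w_1w_3+w_2w_3+4s_4),\qquad r\sigma^2+\ell\tau^2=q(w_1w_2w_3+4s_4\omega).$$
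Therefore $(w^2-4s_4)H(v)=(w-w_1)(w-w_2)(w-w_3)$, that is,
$$vH(v)=\frac{(1-qv)(1-s_4v/q)(1-abv)(1-cdv)(1-adv)(1-bcv)}{(1-s_4v^2)^2}. \tag{2.11}$$
This gives (2.4).

Now let $\theta$ be generic. The numerator of $H$ has degree six, so we may choose $t$ with $H(1/(qt))=0$. After replacing $\theta$ by $\theta/t$ we have $H(1/q)=0$. Choose $a,b,c,d$ with
$$ac=\ell,\qquad bd=r,\qquad a+c=\psi(1/q),\qquad b+d=\phi(1/q).$$
Then (2.10) at $v=1/q$ and the equation $H(1/q)=0$ say that $\theta=\theta(a,b,c,d)$. ∎

*Proof of Theorem 2.3.* Let $\theta=t\cdot\theta(a,b,c,d)$. By the scaling rule and (2.11), Definition 2.2 reads
$$\begin{gathered}\alpha=\frac{1-q}{1+\ell+\psi(1/q)},\qquad \gamma=-\ell\alpha,\qquad \beta=\frac{1-q}{1+r+\phi(1/q)},\qquad \delta=-r\beta,\\ \kappa=\frac{H(1/q)}{(1-q)^2(1-\ell r/q)}.\end{gathered} \tag{2.12}$$
These equations can be inverted rationally. The first four determine $\ell$, $r$, $\psi(1/q)$, and $\phi(1/q)$. Then (2.10) determines $\sigma$ and $\tau$, and the last equation determines $\omega$. The independence now follows from the last statement of Lemma 2.4.

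Define tridiagonal matrices $\mathbf d$ and $\mathbf e$ by
$$\begin{aligned}\mathbf d_{n,n}&=d_n,& \mathbf d_{n,n+1}&=1,& \mathbf d_{n+1,n}&=-rq^ng_{n+1},\\ \mathbf e_{n,n}&=e_n,& \mathbf e_{n,n+1}&=-\ell q^n,& \mathbf e_{n+1,n}&=g_{n+1}.\end{aligned}$$
Let $D=(1+\mathbf d)/(1-q)$ and $E=(1+\mathbf e)/(1-q)$. At $t=1$ these are the matrices of [15], in the normalization of [6]. Relation (2.7) is equivalent to
$$\mathbf d\mathbf e-q\,\mathbf e\mathbf d=(1-q)+(1-q)^2\kappa\,|0\rangle\langle0|.$$

We check this entry by entry. From (2.10) at $v=q^{n-1}$ and $v=q^n$ we obtain
$$\begin{aligned}e_n+\ell q^nd_n&=\psi(q^{n-1}),&\qquad e_n+\ell q^{n-1}d_n&=\psi(q^n)/q,\\ d_n+rq^ne_n&=\phi(q^{n-1}),& d_n+rq^{n-1}e_n&=\phi(q^n)/q.\end{aligned} \tag{2.13}$$
The $(n,n+2)$ and $(n+2,n)$ entries of $\mathbf{de}-q\,\mathbf{ed}$ vanish by inspection. The $(n,n+1)$ and $(n+1,n)$ entries are
$$(e_{n+1}+\ell q^{n+1}d_{n+1})-q(e_n+\ell q^{n-1}d_n),\qquad g_{n+1}\big[(d_{n+1}+rq^{n+1}e_{n+1})-q(d_n+rq^{n-1}e_n)\big],$$
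and both vanish by (2.13).

For the diagonal, multiplying the equations in each column of (2.13) gives
$$\phi(q^{n-1})\psi(q^{n-1})-\phi(q^n)\psi(q^n)/q=(1-q)(1-\ell rq^{2n-1})\,d_ne_n.$$
Hence
$$q^n\big(H(q^n)-H(q^{n-1})\big)=(1-q)(1-\ell rq^{2n-1})(1-d_ne_n).$$
So for $n\ge1$ the $(n,n)$ entry is
$$(1-q)d_ne_n+(1-\ell rq^{2n+1})g_{n+1}-q(1-\ell rq^{2n-3})g_n=1-q.$$
For $n=0$ the term in $g_0$ is absent. The entry is then larger by
$$q(1-\ell rq^{-3})g_0=\frac{H(1/q)}{1-\ell r/q}=(1-q)^2\kappa.$$
This proves (2.7).

By (2.13) with $n=0$,
$$\langle0|(\mathbf e+\ell\mathbf d)=\psi(1/q)\langle0|,\qquad (\mathbf d+r\mathbf e)|0\rangle=\phi(1/q)|0\rangle.$$
In view of (2.12), this is (2.8).

Finally, by (2.2), $Z_N$ is the $N$th moment for the coefficients
$$b_n^Z=\frac{1+\xi+\xi d_n+e_n}{1-q},\qquad \lambda_n^Z=\frac{(\xi-\ell q^{n-1})(1-\xi rq^{n-1})\,g_n}{(1-q)^2}. \tag{2.14}$$
Passing to $(a/\zeta,b\zeta,c/\zeta,d\zeta)$ changes $(\ell,r,d_n,e_n,g_n)$ to $(\ell/\xi,\,\xi r,\,\zeta d_n,\,e_n/\zeta,\,g_n)$. Thus (2.9) follows from Lemma 2.4. ∎

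From now on we write
$$\Delta_h=\alpha\beta-\gamma\delta q^{h-1}.$$

**Remark.** In the inversion of (2.12), only $\omega$ involves $\kappa$. So $b_n^Z$ does not depend on $\kappa$, and
$$\lambda_n^Z=\lambda_n^Z\big|_{\kappa=0}+\kappa\,\frac{q^{n-1}(\xi\alpha+\gamma q^{n-1})(\beta+\xi\delta q^{n-1})\,\Delta_0}{\Delta_{2n-2}\,\Delta_{2n}}. \tag{2.15}$$
The associated recurrence is therefore a linear perturbation of an ordinary Askey–Wilson recurrence.

## 3 Cut tableaux

We now give the combinatorial formula for $Z_N$. It comes from a formula for
$$f(w)=\langle0|w|0\rangle,$$
where $w$ is any word in the letters $D$ and $E$.

The *staircase* of size $N$ consists of the cells $(i,j)$ with $1\le i\le j\le N$. Here $i$ is the row, counted from the top, and $j$ is the column, counted from the left.

**Definition 3.1.** Let $w=w_1\cdots w_N$ be a word, and write $w_i$ just outside the right end of row $i$. A *cut tableau* of type $w$ has one of $\alpha,\beta,\gamma,\delta$ in some of the diagonal cells, and one of $D,E,\kappa$ in some of the other cells.

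A $\kappa$ in cell $(i,j)$ *shades* the rectangle of cells $(i',j')$ with $i'\le i\le j'<j$. An unshaded cell *sees* the nearest $D$ or $E$ strictly to its right in its row, including the letter outside. We require the following.

1. Shaded cells are empty.
2. An unshaded diagonal cell contains $\alpha$ or $\delta$ if it sees $D$, and $\beta$ or $\gamma$ if it sees $E$.
3. There is no entry above an $\alpha$ or $\gamma$, and at most one entry above a $\beta$ or $\delta$.

The *height* of a column is its number of unshaded cells. If a diagonal cell is shaded, then its whole column is shaded and has height $0$.

**Definition 3.2.** Consider a column of height $h\ge1$, in which $m$ of the unshaded cells above the diagonal see $D$. Number the unshaded cells above the diagonal by $0,1,\dots,h-2$. First take those that see $D$, from bottom to top. Then take those that see $E$, from top to bottom.

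- If the diagonal entry is the only entry, the column has weight $\alpha$, $\beta q^m$, $\gamma q^{h-1}$, or $\delta q^m$, according to that entry.
- If there is a second entry, in the cell numbered $k$, the weight is the diagonal entry times $\alpha q^k$ if this cell sees $D$, and times $\gamma q^k$ if it sees $E$. There is a further factor $\kappa$ if the second entry is $\kappa$.

The weight of a cut tableau $T$ is
$$\operatorname{wt}(T)=\prod_{\text{columns of height }h\ge1}\frac{\text{weight of the column}}{\Delta_h}.$$

**Example 3.3.** The following cut tableau has type $DEDDE$. Shaded cells are black and other empty cells are dotted.
$$\begin{array}{ccccc|c}\gamma&E&\blacksquare&\blacksquare&\cdot&D\\ &\beta&\blacksquare&\blacksquare&\cdot&E\\ &&\blacksquare&\blacksquare&\kappa&D\\ &&&\alpha&\cdot&D\\ &&&&\beta&E\end{array}$$
The heights are $1,2,0,1,5$. Columns $1,2,4,5$ have weights $\gamma$, $\alpha\beta$, $\alpha$, $\alpha\beta q\kappa$. So $\operatorname{wt}(T)=\alpha^3\beta^2\gamma q\kappa/(\Delta_1^2\Delta_2\Delta_5)$.

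**Theorem 3.4.** *For every word $w$, the value $f(w)$ is the sum of $\operatorname{wt}(T)$ over the cut tableaux of type $w$. Consequently the associated Askey–Wilson moments (2.9) are*
$$Z_N=\sum_T\xi^{\,\mathrm{occ}(T)}\operatorname{wt}(T).$$
*The sum is over all cut tableaux of size $N$, and $\mathrm{occ}(T)$ is the number of $D$'s in the type of $T$.*

The proof uses only $f(\varnothing)=1$ and the following consequences of (2.7) and (2.8), valid for all words $u$ and $v$:
$$f(uDEv)=qf(uEDv)+f(uDv)+f(uEv)+\kappa f(u)f(v), \tag{3.1}$$
$$\alpha f(Eu)=\gamma f(Du)+f(u),\qquad \beta f(uD)=\delta f(uE)+f(u). \tag{3.2}$$
So it also shows that this quadratic system has exactly one solution with $f(\varnothing)=1$, and therefore characterizes the associated Askey–Wilson moments.

The next lemma carries one letter once around the word. For $\kappa=0$ a recurrence of this kind was given by Laborde-Zubieta [13], who follows the leftmost particle. We write $u_{<i}$ and $u_{>i}$ for the parts of $u$ before and after $u_i$, and $\#_D$, $\#_E$ for the numbers of letters $D$, $E$.

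**Lemma 3.5.** *Let $u$ be a word of length $h-1$, and let $m=\#_D(u)$. Put*
$$R_i=f(u_{<i}Du_{>i})+f(u_{<i}Eu_{>i})+\kappa f(u_{<i})f(u_{>i}),$$
$$R=\sum_{i:\,u_i=D}\alpha q^{\#_D(u_{>i})}R_i+\sum_{i:\,u_i=E}\gamma q^{m+\#_E(u_{<i})}R_i.$$
*Then*
$$\Delta_hf(uD)=(\alpha+\delta q^m)f(u)+\delta R,\qquad \Delta_hf(uE)=(\beta q^m+\gamma q^{h-1})f(u)+\beta R.$$

*Proof.* Move the last letter of $uE$ to the front, one place at a time. Passing an $E$ does not change the word. Passing $u_i=D$ gives, by (3.1), a factor $q$ and an extra term $R_i$. Thus
$$f(uE)=q^mf(Eu)+\sum_{i:\,u_i=D}q^{\#_D(u_{>i})}R_i.$$
Moving the first letter of $Du$ to the end gives, in the same way,
$$f(Du)=q^{h-1-m}f(uD)+\sum_{i:\,u_i=E}q^{\#_E(u_{<i})}R_i.$$
We substitute both into the first relation of (3.2) and obtain
$$\alpha f(uE)-\gamma q^{h-1}f(uD)=q^mf(u)+R.$$
Together with $\beta f(uD)-\delta f(uE)=f(u)$, this is a linear system for $f(uD)$ and $f(uE)$ with determinant $\Delta_h$. Its solution is the stated one. ∎

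*Proof of Theorem 3.4.* The empty tableau has weight $1$. It is therefore enough to show that the sums over tableaux satisfy Lemma 3.5.

Let $T$ have size $h$ and type $uD$ or $uE$. No cell in its last column is shaded, so this column has height $h$. For $i<h$ its cell in row $i$ sees $u_i$. The number given to this cell is $\#_D(u_{>i})$ if $u_i=D$, and $m+\#_E(u_{<i})$ if $u_i=E$. Hence the possible weights of the last column are exactly the coefficients in Lemma 3.5.

Now delete the last column. There are three cases.

- The column has only its diagonal entry. What remains is an arbitrary cut tableau of type $u$.
- It has an entry $y\in\{D,E\}$ in row $i$. What remains is an arbitrary cut tableau of type $u_{<i}\,y\,u_{>i}$.
- It has a $\kappa$ in row $i$. Outside the rectangle shaded by this $\kappa$ there remain two staircases, with indices $1,\dots,i-1$ and $i+1,\dots,h-1$. A $\kappa$ in one of them shades no cell of the other. They are therefore filled independently, by arbitrary cut tableaux of types $u_{<i}$ and $u_{>i}$.

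In each case the remaining unshaded cells see the same letters as before, and the remaining columns keep their heights and weights. The first case gives the terms $f(u)$ in Lemma 3.5, and the other two give the terms $R_i$. ∎

**Remark.** A tableau without $\kappa$ has heights $1,2,\dots,N$, and there are $4^NN!$ such tableaux of size $N$. At $\kappa=0$, the ratio $f(w)/Z_N|_{\xi=1}$ is the stationary probability of the ASEP state $w$, where $D$ stands for a particle [7]. Theorem 3.4 then says that $\Delta_1\cdots\Delta_Nf(w)$ is a polynomial with nonnegative integer coefficients. This is the positivity theorem of Corteel and Williams [5].

## 4 Denominators of the moments

For $\kappa\ne0$ the factors $\Delta_h$ occur to higher powers. The answer resembles Kishore's theorem [12], in which the Taylor coefficients of $J_{\nu+1}(z)/J_\nu(z)$ have denominators $\prod_k(\nu+k)^{\lfloor n/k\rfloor}$. See [11] for its relation to orthogonal polynomials.

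**Theorem 4.1.** *As a rational function of $\alpha,\beta,\gamma,\delta,\kappa,q,\xi$ in lowest terms, $Z_N$ has denominator*
$$Q_N=\prod_{h=1}^N\Delta_h^{\lfloor(N+2)/(h+2)\rfloor}.$$
*The numerator $Q_NZ_N$ is a polynomial with nonnegative integer coefficients in these seven parameters and $\Delta_1,\dots,\Delta_N$.*

A *Motzkin tree* is a rooted plane tree in which each vertex has at most two children. A vertex is *unary* or *binary* if it has one or two children. The *hook* $h(v)$ of a vertex $v$ is the number of edges below it.

Deleting last columns, as in the proof of Theorem 3.4, assigns a Motzkin tree with $N$ edges to each cut tableau of size $N$. The empty tableau gives a single vertex. Otherwise the root has one subtree for each of the one or two tableaux that remain. Columns of height $h\ge1$ correspond to vertices of hook $h$, and entries $\kappa$ correspond to binary vertices. Every Motzkin tree occurs.

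*Proof of Theorem 4.1.* Suppose that a Motzkin tree with $N$ edges has $k\ge1$ vertices of hook $h$. None of them lies below another. The paths joining them to the root form a tree with $k$ leaves, hence with $k-1$ binary vertices and at least $2(k-1)$ edges. So $N\ge kh+2(k-1)$, which means $k\le(N+2)/(h+2)$. By Theorem 3.4, $Q_NZ_N$ has the stated form.

The $\Delta_h$ are distinct irreducible polynomials. It remains to show, for $1\le h\le N$ and $k=\lfloor(N+2)/(h+2)\rfloor$, that $\Delta_h^kZ_N$ does not vanish identically on $\Delta_h=0$.

Give $\alpha,\beta,\gamma,\delta,q,\xi$ positive values with $q<1$ and $\Delta_h=0$. Then $\Delta_j>0$ for $j>h$, and $\Delta_j<0$ for $j<h$. Consider the coefficient of $\kappa^{k-1}$ in $\Delta_h^kZ_N$. A tableau contributes to it exactly when its tree has $k-1$ binary vertices and $k$ vertices of hook $h$. Such trees exist because $N\ge kh+2(k-1)$.

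A tree of this kind has exactly $k$ leaves. So below each vertex of hook $h$ there is just a path, and every vertex not on one of these paths has hook greater than $h$. Each contribution is therefore a positive number divided by $(\Delta_1\cdots\Delta_{h-1})^k$. All contributions have the same sign, so their sum is not zero. ∎

## 5 The associated Jacobi and Laguerre moments

We take the Jacobi weight to be $x^{A-1}(1-x)^{B-1}$ on $[0,1]$. Let $\nu$ be the association parameter, and put $C=A+B+2\nu$. The associated Jacobi polynomials [17] then satisfy (2.1) with
$$b_n=\frac12+\frac{(A-B)(A+B-2)}{2(2n+C-2)(2n+C)},$$
$$\lambda_n=\frac{(n+\nu)(n+\nu+A-1)(n+\nu+B-1)(n+\nu+A+B-2)}{(2n+C-3)(2n+C-2)^2(2n+C-1)}.$$
Let
$$S=Cb_0,\qquad K=\frac{\nu(\nu+A-1)(\nu+B-1)(\nu+A+B-2)}{(C-1)(C-2)^2}.$$

**Theorem 5.1.** *The moments of the associated Jacobi polynomials are*
$$\mu_N=\sum_{\mathcal T}\ \prod_{v\ \mathrm{unary}}\frac{S+h(v)-1}{C+h(v)-1}\ \prod_{v\ \mathrm{binary}}\frac{K}{C+h(v)-1},$$
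*where $\mathcal T$ runs over the Motzkin trees with $N$ edges. In particular,*
$$\mu_N\prod_{h=1}^N(C+h-1)^{\lfloor(N+2)/(h+2)\rfloor}$$
*is a polynomial in $C,S,K$ with nonnegative integer coefficients.*

*Proof.* Take $A,B,\nu$ real and generic, and set
$$a=b=q^{B/2},\qquad c=d=-q^{A/2},\qquad t=q^\nu,\qquad \xi=1.$$
Then (2.3) reduces to
$$\frac{2(a+c)(q+ac)v}{(1+acv)(1+acqv)}.$$
From this and (2.4), the recurrence in the variable $(2+x)/4$ tends to the one above as $q\to1$. By (2.9), $\big((1-q)/4\big)^NZ_N\to\mu_N$.

By (2.5), $\alpha=\beta$ and $\gamma=\delta=q^{C/2}\alpha$. So $\Delta_h=\alpha^2(1-q^{C+h-1})$. Since $Z_1=2/\big(\alpha(1-q^{C/2})\big)$, the case $N=1$ shows that $1/\alpha\to S$. By (2.6), $(1-q)\kappa/4\to K$.

Now multiply the equations of Lemma 3.5 by $\alpha^{-2}\big((1-q)/2\big)^{h-1}$ and let $q\to1$. By induction, $\big((1-q)/2\big)^hf(w)$ has the same limit for all $2^h$ words of length $h$. This limit must be $\mu_h$, and the equations become
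$$(C+h-1)\mu_h=(S+h-1)\mu_{h-1}+K\sum_{i+j=h-2}\mu_i\mu_j. \tag{5.1}$$
Iterating (5.1) gives the sum over trees. The last statement follows from the bound on the number of vertices of hook $h$ in Section 4. ∎

The Laguerre case needs no limit in the tableau formula. Take
$$\gamma=\delta=0,\qquad \alpha=1/Y,\qquad \beta=1/X,\qquad \kappa=X(Y-1).$$
Then $\Delta_h=\alpha\beta$ for all $h$. With $[n]=(1-q^n)/(1-q)$, the coefficients (2.14) are
$$b_n^Z=\xi\big([n]+q^nX\big)+[n]+q^nY,\qquad \lambda_n^Z=\xi\big([n]+q^nX\big)\big([n-1]+q^{n-1}Y\big).$$
At $q=\xi=1$ these are $2n+X+Y$ and $(n+X)(n+Y-1)$. They define the polynomials $L_n(x;X,Y)$ whose moments Kim and Stanton [10] described by permutation tableaux.

## 6 Mixed moments

Let $Z_{n,k}$ be the mixed moments for the coefficients (2.14), so that $Z_{n,0}=Z_n$. At $\kappa=0$, $Z_{n,k}$ is the partition function of the two-species ASEP on $n$ sites with $k$ light particles [6].

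Let $\mathcal P$ be the set of polynomials with nonnegative integer coefficients in
$$\alpha^{-1},\ \beta^{-1},\ \gamma,\ \delta,\ \kappa,\ q,\ \xi,\qquad\text{and}\qquad \frac1{1-\big(\gamma\delta q^j/(\alpha\beta)\big)^m}\quad(j\ge0,\ m\ge1).$$
A column weight has degree at most one in each of $\alpha$ and $\beta$. So $f(w)\in\mathcal P$ for every word $w$, by Theorem 3.4.

**Theorem 6.1.** *Every mixed moment $Z_{n,k}$ lies in $\mathcal P$. In particular, it is a power series in $\gamma$ and $\delta$ whose coefficients are polynomials in $\alpha^{-1},\beta^{-1},\kappa,q,\xi$ with nonnegative integer coefficients.*

Let $\mu^D_{n,k}$ and $\mu^E_{n,k}$ be the mixed moments that (2.2) attaches to $D$ and to $E$. The left boundary expresses $\mu^E$ in terms of $\mu^D$, and the right boundary does the reverse.

**Lemma 6.2.** *There are $B_{n,j},B'_{n,j}\in\mathcal P$, with $B_{n,n}=B'_{n,n}=1$, such that*
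$$Z_{n,k}=\sum_{j=k}^nB_{n,j}\,\mu^D_{j,k}\prod_{i=k}^{j-1}\Big(\xi+\frac{\gamma q^i}{\alpha}\Big), \tag{6.1}$$
$$\mu^D_{n,k}=\sum_{j=k}^nB'_{n,j}\,\mu^E_{j,k}\prod_{i=k}^{j-1}\frac{\delta q^i}{\beta}. \tag{6.2}$$

*Proof.* By (2.8) and (2.7),
$$\langle0|E=\frac1\alpha\langle0|+\frac\gamma\alpha\langle0|D,$$
$$\langle0|D^{j+1}E=\langle0|D^jE\,(qD+1)+\langle0|D^{j+1}+\kappa f(D^j)\langle0|.$$
It follows by induction on $j$ that
$$\langle0|D^j(\xi D+E)=\sum_{i=0}^{j+1}c_{j,i}\langle0|D^i,\qquad c_{j,i}\in\mathcal P,\qquad c_{j,j+1}=\xi+\frac{\gamma q^j}{\alpha}.$$
Iterating, we expand $\langle0|(\xi D+E)^n$ in the vectors $\langle0|D^j$. The coefficient of $\langle0|D^j$ is a sum over walks of length $n$ from $0$ to $j$, where a step $i\to i'$ has weight $c_{i,i'}$. Each such walk uses every step $i\to i+1$ with $i<j$ at least once. Hence
$$\langle0|(\xi D+E)^n=\sum_{j=0}^nB_{n,j}\prod_{i<j}c_{i,i+1}\ \langle0|D^j,$$
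with $B_{n,j}\in\mathcal P$ and $B_{n,n}=1$.

Multiply on the right by $|k\rangle$ and apply (2.2). Since $(\xi D+E)_{i,i+1}=c_{i,i+1}D_{i,i+1}$, the factors with $i<k$ cancel. This gives (6.1).

For (6.2) we use column vectors. We have
$$D|0\rangle=\frac1\beta|0\rangle+\frac\delta\beta E|0\rangle,$$
$$DE^{j+1}|0\rangle=(qE+1)\,DE^j|0\rangle+E^{j+1}|0\rangle+\kappa f(E^j)|0\rangle.$$
The same argument gives
$$D^n|0\rangle=\sum_{j=0}^nB'_{n,j}\prod_{i<j}\frac{\delta q^i}{\beta}\ E^j|0\rangle,$$
with $B'_{n,j}\in\mathcal P$ and $B'_{n,n}=1$. Multiply on the left by $\langle k|$, and use (2.2) together with $D_{i+1,i}=(\delta q^i/\beta)E_{i+1,i}$. ∎

*Proof of Theorem 6.1.* At $\xi=0$ the left side of (6.1) is $\mu^E_{n,k}$. Substitute this case into (6.2). The coefficient of $\mu^D_{n,k}$ on the right side is then
$$\rho=\prod_{i=k}^{n-1}\frac{\gamma\delta q^{2i}}{\alpha\beta}=\Big(\frac{\gamma\delta q^{n+k-1}}{\alpha\beta}\Big)^{n-k}.$$
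So for $n>k$, the product $(1-\rho)\mu^D_{n,k}$ is a linear combination of $\mu^D_{k,k},\dots,\mu^D_{n-1,k}$ with coefficients in $\mathcal P$. We have $\mu^D_{k,k}=1$ and $1/(1-\rho)\in\mathcal P$. By induction on $n$, every $\mu^D_{n,k}$ lies in $\mathcal P$. Now (6.1) shows that $Z_{n,k}\in\mathcal P$. ∎

The mixed moments also tie nonzero values of $\kappa$ to the exclusion process.

**Proposition 6.3.** *Let $Z_{n,k}$ be taken at $(a,b,c,d;1)$, so that it is the two-species partition function. For $k\ge1$,*
$$\frac{\sum_{n\ge0}Z_{n+k,k}\,z^n}{\sum_{n\ge0}Z_{n+k-1,k-1}\,z^n}=\sum_{N\ge0}z^N\sum_T\xi^{\,\mathrm{occ}(T)}\operatorname{wt}(T).$$
*Here $T$ runs over the cut tableaux of size $N$, weighted by the ASEP parameters of $(a,b,c,d;q^k)$.*

*Proof.* Split a Motzkin path ending at height $k$ at its last step from height $k-1$ to height $k$. The first part is any path ending at height $k-1$. The second part is a path from $k$ to $k$ that never goes below $k$. The second parts are counted by the moments for $b^Z_{n+k}$ and $\lambda^Z_{n+k}$, and these are the coefficients (2.14) for $t=q^k$. Now apply Theorem 3.4. ∎

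## 7 Remarks

Magnus [14] showed that the associated Askey–Wilson polynomials are Laguerre–Hahn polynomials, so their Stieltjes function satisfies a Riccati difference equation. The quadratic term in (3.1) plays the same role at the level of words. Its limit (5.1) is a form of the known Riccati differential equation in the Jacobi case.

For $\kappa=0$, Corteel, Mandelshtam, and Williams [3] proved more than Theorem 6.1: the minimal numerator of $Z_{n,k}$ has nonnegative coefficients. We do not know whether, for general $\kappa$, the mixed moments have a positive formula with only the $\Delta_h$ as denominators.

Cho, Kim, and Kim [2] proved the corresponding positivity, up to sign, for the coefficients of the polynomials at $\kappa=0$. This does not extend to $\kappa$. By (2.15), the constant term $b_0^Zb_1^Z-\lambda_1^Z$ of the quadratic polynomial contains the term $-\kappa(\xi\alpha+\gamma)(\beta+\xi\delta)/\Delta_2$.

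When $\alpha,\beta>0$, $\gamma,\delta,\kappa\ge0$, $0\le q\le1$, and $\gamma\delta<\alpha\beta$, Theorem 3.4 makes $f(w)/Z_N|_{\xi=1}$ a probability distribution on particle configurations. For $\kappa\neq0$ we have not found a Markov chain with local moves that has this stationary distribution. It would be interesting to have one.
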